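\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\ab{\bar\alpha}
\def\gg{\gamma^*\gamma^*}

\begin{document}
\title{Exact Event Generation for BFKL Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-energy virtual photon scattering proceeds through a BFKL gluon ladder, and realistic predictions require this ladder to conserve energy and momentum. Existing Monte Carlo solutions achieve this with weighted events and a gluon resolution cutoff. We give an algorithm that needs neither. It generates exactly distributed $\gg$ events at fixed energy $W$, with four-momentum conserved, and gives an unbiased cross section. We prove that at fixed coupling the mean cost per event is $O(Y\ln Y)$, where $Y=\ln(W^2/Q^2)$. This is optimal up to the logarithm. With the collinear kinematic constraint, a running coupling, or both, the algorithm remains exact and its cost remains polynomial in $Y$. We end with remarks on NLL corrections.
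\end{abstract}

\section{Introduction}

When photons of virtualities $Q_a^2$ and $Q_b^2$ collide at a large energy $W$, successive orders of QCD perturbation theory bring powers of $Y=\ln(W^2/Q_aQ_b)$. The BFKL equation \cite{bfkl} sums these terms. It predicts growth like $e^{\lambda Y}$, with $\lambda=4\ab\ln2$ and $\ab=C_A\alpha_s/\pi$, which can be sought in double-tagged $e^+e^-$ events \cite{bhs}.

In the analytic solution the ladder gluons cost no energy. Orr and Stirling \cite{os00} stressed the importance of this defect for $\gg$ scattering and described a Monte Carlo method that removes it. They presented an upper estimate for the cross section, with the full calculation still in progress. Here we replace that method by one with no cutoff bias, unit weights and a proven bound on its cost. All results are analytic, and we report no numerical runs.

\section{Monte Carlo Status and an Improved Method}

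The forward BFKL equation is
\begin{equation}
\partial_yf(q)=\ab\int\frac{d^2k}{\pi|k|^2}\Big[f(q+k)-\Theta(|q|-|k|)f(q)\Big].
\label{bfkl}
\end{equation}
The Monte Carlo solutions of Refs.~\cite{schmidt,os97}, which are related to Ref.~\cite{klm}, iterate it in the number of gluons with $|k|>\mu$. The approach has since been extended to the NLL kernel \cite{asv}, more efficient rapidity sampling \cite{andersen}, collinear resummation \cite{csv} and kinematically constrained cascades \cite{swz}. These generators keep a resolution cutoff and produce weighted events. We know of no bound on their cost as the energy grows.

The difficulty is real. In Eq.~(7) of \cite{schmidt} and Eq.~(19) of \cite{os97}, the two-gluon term contains
\[
\int d^2q_1\,\big(\mu^2/|q_1|^2\big)^{\ab|y_2-y_1|}
\]
times a function that is smooth and nonzero at $q_1=0$. Taken literally, this term diverges for any small $\mu>0$ once the rapidity span satisfies $\ab\Delta>1$. If $q_1$ is sampled with a bounded density, the variance is infinite already for $\ab\Delta>1/2$. A further prescription for $|q|<\mu$ is therefore needed.

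Our starting point is a known probabilistic form of Eq.~(\ref{bfkl}). Marchesini and Onofri \cite{mo} wrote its angular average as a gain--loss equation. Prygarin, Madjuogang Sandeu and Shekh Yusuf \cite{pms} showed that the full fixed-coupling Green function is a L\'evy process, with the step measure (\ref{nu}) below. This does not yet give an event generator. Every ladder contains infinitely many gluons, all of which enter the energy constraint, and both of its ends must match a photon. We solve these problems in the next section.

\section{$\gg$ Scattering with Exact Kinematics}

\subsection{The Cross Section}

Treat transverse momenta as complex numbers. Let the exchanged momentum run from $q_a$ to $q_b$, and let gluon $i$ change it from $q_{i-1}$ to $q_i=q_{i-1}e^{t_i+i\theta_i}$. The gluon carries $k_i=q_{i-1}-q_i$. Then $d^2k/\pi|k|^2=e^t\,d\nu$, where
\begin{equation}
d\nu=\frac{dt\,d\theta}{2\pi(\cosh t-\cos\theta)} .
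\label{nu}
\end{equation}
Under $\nu$ the step $t$ has density $1/\sinh|t|$, and $\theta=tC$ modulo $2\pi$ with $C$ a standard Cauchy variable \cite{pms}.

Use $du=\ab\,dy$ as evolution variable, with $0\le u\le\tau$. If we temporarily require $|k_i|>\epsilon|q_{i-1}|$, the $n$-gluon term of Eq.~(\ref{bfkl}) is $\epsilon^{2\tau}\prod_ie^{t_i}du_i\,d\nu_i$. The total resolved $\nu$-rate plus $\ln\epsilon^2$ tends to the BFKL eigenvalue $4\ln2$. The ladder at $\epsilon=0$ is therefore
\[
|q_b/q_a|\;e^{4\tau\ln2}\;dP_\tau ,
\]
where $P_\tau$ is the law of a Poisson process with intensity $du\,d\nu$. We write $X=\sum t_i=\ln|q_b/q_a|$ and $T=\sum|t_i|$.

Two higher-order effects can be included by changing only the assignment of rapidities:
\begin{equation}
y_i=\int_0^{u_i}\!\frac{du}{\ab(q(u))}+\kappa\Big(\sum_{u_j<u_i}|t_j|+\max(t_i,0)\Big),\qquad
\Delta=\int_0^\tau\!\frac{du}{\ab(q(u))}+\kappa T .
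\label{rap}
\end{equation}
The first is a running coupling, with one factor $\ab(q)$ for each exchanged gluon. We assume that $\ab=\ab_0$ for $|q|\le Q_0$. We also assume that $1/\ab$ is a nondecreasing function of $\ln|q|$ whose first two derivatives are bounded in modulus by $B$. Smoothly frozen one-loop running qualifies, and $B=0$ is fixed coupling.

The second is the collinear kinematic constraint \cite{kc}, which is off for $\kappa=0$ and on for $\kappa=1$. After a Laplace transform in $\Delta$, it multiplies real emission by $e^{-\omega|t|}$. This gives the familiar shifted eigenvalue $2\psi(1)-\psi(\gamma+\frac\omega2)-\psi(1-\gamma+\frac\omega2)$. From now on $\lambda$ denotes the positive solution of
\[
\lambda=\ab_0\,\chi(\kappa\lambda),\qquad \chi(\omega)=2\psi(1)-2\psi\big(\tfrac{1+\omega}2\big).
\]
We assume $\lambda<1$. For $\kappa=0$ this means $\ab_0<1/(4\ln2)\approx0.36$. For $\kappa=1$ it always holds, since $\chi$ decreases and $\chi(1)=0$.

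Each photon produces a massless quark pair. The quarks have light-cone fractions $z$ and $\bar z=1-z$, and transverse momenta $wq$ and $(1-w)q$ (reversed at end $a$). Call $\xi=(z,w)$ the shape of the pair, with $d\xi=dz\,d^2w$. The inner quarks of the two pairs sit at rapidities $0$ and $\Delta$, and the shapes fix the outer ones. With $p=wq$ and $\bar Q^2=z\bar zQ^2$, the standard impact factors \cite{bhs}, multiplied by $Q/|q|$, are
\begin{align*}
\phi_T&=Q|q|\,(z^2+\bar z^2)\left|\frac{p}{|p|^2+\bar Q^2}-\frac{p-q}{|p-q|^2+\bar Q^2}\right|^2,\\
\phi_L&=Q|q|\,4z\bar z\bar Q^2\left(\frac1{|p|^2+\bar Q^2}-\frac1{|p-q|^2+\bar Q^2}\right)^2 .
\end{align*}

As in \cite{os97}, we keep the multi-Regge matrix elements and treat the kinematics exactly. Put $s=\ln|q_a|$, $P^\pm=\sum_j|p_j|e^{\pm y_j}$ and $F=\ln(P^+P^-)$, where the sum includes the four quarks and all gluons. The cross section is
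\begin{equation}
d\sigma=N\,e^{4\tau\ln2}\,\phi_a\phi_b\;\delta(F-\ln W^2)\;d\tau\,dP_\tau\,ds\,d\xi_a\,d\xi_b .
\label{sigma}
\end{equation}
The $W$-independent factor $N$ contains the charges and the remaining couplings. The overall azimuth is uniform. Transverse momenta sum to zero, so a longitudinal boost completes four-momentum conservation.

In counting operations we assign unit cost to real arithmetic, standard functions and draws from explicit one-dimensional distributions. Constants $c,C>0$ may depend on the coupling and the virtualities, but not on $W$.

\medskip\noindent
{\bf Result.} {\it For every $W$ and either polarization of each photon, the algorithm below has the following properties.
\begin{enumerate}
\item[(i)] Each trial ends after finitely many operations, with probability one. Accepted events are independent, have unit weight, and follow Eq.~(\ref{sigma}) exactly. They can be refined to any gluon resolution.
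\item[(ii)] A trial is accepted with probability $\sigma/\sigma_{\max}$, where $\sigma_{\max}$ is given by Eq.~(\ref{smax}).
\item[(iii)] As $Y\to\infty$, the mean cost per accepted event is $O(Y^{1+\kappa}\ln Y)$ at fixed coupling and $Y^{O(1)}$ at running coupling.
\end{enumerate}}

\noindent
By (ii), the accepted fraction times $\sigma_{\max}$ is an unbiased estimate of $\sigma$. A relative error $\epsilon$ costs $\epsilon^{-2}$ times the bounds in (iii).

\subsection{A Bounded Weight}

We first fix the energy by rescaling all transverse momenta, an idea familiar from RAMBO \cite{rambo}. In
\[
e^F=\sum_{j,l}|p_j||p_l|\cosh(y_j-y_l)
\]
each $|p_j|$ is proportional to $e^s$, and each $|y_j-y_l|$ is nondecreasing in $s$. Hence $F'=dF/ds\ge2$. The delta function selects a unique $s$ and leaves a factor $1/F'$. At fixed coupling $F'=2$.

Next we bound the impact factors. Let $n(\zeta)=(2\zeta,|\zeta|^2-1)/(|\zeta|^2+1)$ be the stereographic map onto the unit sphere, and put $\delta n=n(p/\bar Q)-n((p-q)/\bar Q)$. With $x=|q|/\bar Q$,
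\[
\phi_T=\frac{x(z^2+\bar z^2)}{4\sqrt{z\bar z}}\,|\delta n_\perp|^2,\qquad
\phi_L=x\sqrt{z\bar z}\,(\delta n_3)^2,\qquad
\frac{|\delta n|^2}4=\frac{x^2}{(1+x^2m^2)(1+x^2M^2)},
\]
where $m$ and $M$ are the smaller and larger of $|w|$ and $|1-w|$. Rescaling moves $n$ according to $\partial_sn=e_3-n_3n$, so $|\partial_s\delta n|\le2|\delta n|$. Therefore, for both polarizations,
\begin{equation}
\phi\le h\,e^{-|r|},\qquad|\partial_s\phi|\le5h\,e^{-|r|},\qquad
r=\ln(xm),\qquad h(\xi)=\frac1{\sqrt{z\bar z}\,mM^2}.
\label{hb}
\end{equation}
Since $M\ge(1+m)/3$, the integral $H=\int h\,d\xi$ is finite. One samples $h$ by rejection, using the arcsine law for $z$ and the density $dm/(1+m)^2$.

Pair $a$ contributes $\max_j(|p_j|/z_j)\ge m|q_a|/\sqrt{z\bar z}=Q_ae^{r_a}$ to $P^-$. Likewise pair $b$ contributes at least $Q_be^{r_b+\Delta}$ to $P^+$. Energy conservation thus implies
\[
r_a+r_b\le Y-\Delta\le Y-\Delta_0,\qquad \Delta_0\equiv\tau/\ab_0+\kappa T .
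\]
Also $r_b-r_a=X-X_0$, where $X_0=\ln(\bar Q_bm_a/\bar Q_am_b)$ depends only on the shapes. So $|r_a|+|r_b|$ is at least $|X-X_0|$ and at least $\max(\Delta_0-Y,0)$. Combining these with weights $\rho=(1-\lambda)/2$ and $1-\rho$ gives
\begin{equation}
e^{\lambda(\Delta_0-Y)}\,e^{-|r_a|-|r_b|}\le e^{-\rho|X-X_0|}\,\bar v(\tau).
\label{env}
\end{equation}
Here $\bar v=e^{-\rho(\tau/\ab_0-Y)}$ for $\tau\ge\ab_0Y$. For smaller $\tau$, $\bar v=e^{\lambda(\tau/\ab_0-Y)}$ if $\kappa=0$ and $\bar v=1$ if $\kappa=1$.

Let $\tilde P_\tau$ be the Poisson law with intensity $du\,d\tilde\nu$, where $d\tilde\nu=e^{-\kappa\lambda|t|}d\nu$. Expanding $1/\sinh|t|$ in exponentials gives $\int(1-e^{-\omega|t|})d\nu=\chi(0)-\chi(\omega)$. Hence $e^{4\tau\ln2}dP_\tau=e^{\lambda\Delta_0}d\tilde P_\tau$, and
\begin{equation}
d\sigma=N\,e^{\lambda\Delta_0}\,\frac{\phi_a\phi_b}{F'}\;d\tau\,d\tilde P_\tau\,d\xi_a\,d\xi_b .
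\label{tilt}
\end{equation}

\subsection{Generating an Event}

For each sign of $t$, the step density splits as
\begin{equation}
\frac{e^{-\kappa\lambda|t|}}{\sinh|t|}=\frac{e^{-\beta|t|}}{|t|}+e^{-\beta|t|}\Big(1+\coth|t|-\frac1{|t|}\Big),\qquad\beta=1+\kappa\lambda .
\label{split}
\end{equation}
The bracket lies between 1 and 2. The second term therefore gives $O(\tau)$ gluons on average, which are generated by thinning exponential steps.

The first term is a gamma process, for which we use a classical fact \cite{pitman}. The sum $G_\pm$ of its step sizes has a gamma distribution with shape $\tau$ and rate $\beta$. The individual sizes can be listed as
\begin{equation}
|t_j|=G_\pm\big(e^{-d_{j-1}}-e^{-d_j}\big),\qquad 0=d_0<d_1<d_2<\cdots,
\label{stick}
\end{equation}
where $d_1,d_2,\dots$ is a Poisson process of rate $\tau$ independent of $G_\pm$. Every gluon receives an independent uniform position $u\in[0,\tau]$ and an independent Cauchy variable $C_j$. Thus $X$ and $T$ are known exactly before any soft gluon is generated.

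An unconstrained ladder has $X$ of order $\sqrt\tau$ and usually misses the second photon. We avoid this loss by solving for $G_+$, in the spirit of \cite{ads}. Define the probability densities
\[
\ell(X)=\tfrac\rho2e^{-\rho|X-X_0|},\qquad
\tilde\ell(X)=\ell(X)\Big[1+\tfrac\rho\beta\,{\rm sgn}(X-X_0)\Big],\qquad
g_\tau(G)=\frac{\beta(\beta G)^\tau e^{-\beta G}}{\Gamma(\tau+1)}\,\Theta(G).
\]
The maximum of $g_\tau$ is at most $\beta\min(1,(2\pi\tau)^{-1/2})$, so $g_\tau\le\bar g(\tau)\equiv\beta\sqrt{2/(1+\tau)}$. A trial consists of four steps.
\begin{enumerate}
\item Draw $\xi_a$ and $\xi_b$ from $h/H$. Draw $\tau$ from $\bar v\bar g/Z$, where $Z=\int_0^\infty\bar v\bar g\,d\tau$. Draw $X'$ from $\tilde\ell$.
\item Draw $G_-$ and the gluons of both signs from the second term of Eq.~(\ref{split}). Let $R$ be their total contribution to $X$, including $-G_-$.
\item Set $G=X'-R$, and reject if $G\le0$. Otherwise set $G_+=GV^{1/\tau}$ with $V$ uniform on $(0,1)$.
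\item Complete the ladder by Eq.~(\ref{stick}), solve $F(s)=\ln W^2$, and accept with probability
\begin{equation}
A=\frac{g_\tau(G)}{\bar g(\tau)}\cdot
\frac{e^{\lambda(\Delta_0-Y)+\rho|X-X_0|}}{\bar v(\tau)}\,\frac{\phi_a\phi_b}{h_ah_b}\cdot\frac2{F'} .
\label{acc}
\end{equation}
\end{enumerate}
By Eqs.~(\ref{hb}) and (\ref{env}), each of the three factors is at most 1.

To find the distribution of accepted events, note that direct integration gives
\[
\ell(X)=\int_0^\infty dE\,\beta e^{-\beta E}\,\tilde\ell(X+E).
\]
If $E$ is exponential with rate $\beta$ and $G_+$ has its gamma law, then $G=G_++E$ has density $g_\tau$. The ratio $G_+/G$ is independent of $G$ and is distributed as $V^{1/\tau}$. Changing variables from $G$ to $X'=G+R$ shows that, at fixed $\tau$ and shapes,
\[
\int d\tilde P_\tau\;\ell(X)\,\Psi=\big\langle g_\tau(G)\,\Psi\big\rangle_{\rm trial}
\]
for any nonnegative function $\Psi$ of the ladder. Inserting this in Eq.~(\ref{tilt}) yields
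\begin{equation}
d\sigma=\sigma_{\max}\,A\;dP_{\rm trial},\qquad
\sigma_{\max}=\frac{NH^2Z}{\rho}\,e^{\lambda Y}.
\label{smax}
\end{equation}
This proves (ii) and the exactness in (i), provided that step 4 can be carried out.

\subsection{Soft Gluons without a Cutoff}

Step 4 involves infinitely many gluons, but we need only decide whether a uniform random number lies below $A$. We do this with converging rigorous bounds, as in Devroye's series method \cite{devroye}. The Cauchy tails are controlled by generating rare large values first, following the record-breaker idea of \cite{bcd}.

Attach $C_j$ to the point $d_{j-1}$, and call a point $d_{j-1}>0$ exceptional if $|C_j|>e^{d_{j-1}/2}$. Exceptional and ordinary points form independent Poisson processes. The mean number of exceptional points beyond depth $d$ is at most $(4\tau/\pi)e^{-d/2}$. There are thus finitely many, and we generate them all at the start.

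Now take $d$ beyond the last exceptional point of either sign, and generate the gluons with $d_{j-1}\le d$. By Eq.~(\ref{stick}) the omitted gluons obey, with certainty,
\begin{equation}
\sum_{\rm omitted}(|t_j|+|\theta_j|)\le(G_++G_-)\int_d^\infty(1+e^{d'/2})e^{-d'}dd'
\le3(G_++G_-)e^{-d/2}\equiv\delta .
\label{delta}
\end{equation}

Cut the ladder just before gluon $i$. The particles on each side carry total transverse momentum $\pm q_{i-1}$, and they are ordered in rapidity. Hence
\begin{equation}
P^\pm\ge|q_{i-1}|\,e^{\pm y_i}.
\label{cut}
\end{equation}
Gluon $i$ therefore carries at most a fraction $|1-e^{t_i+i\theta_i}|$ of either $P^+$ or $P^-$. For $\delta\le1$ the omitted gluons together carry at most a fraction $2\delta$, however far the ladder has diffused in transverse momentum.

Let $F_\delta(s)$ be $F$ for the finite ladder with the omitted steps deleted. Put $\Lambda=1+B\tau$ and suppose $\Lambda^3\delta\le10^{-3}$. At fixed $s$, the deletion changes each remaining $\ln|p_j|$ by at most $\delta$. It changes each $y_j$ and $\partial_sy_j$ by at most $\Lambda\delta$. Consequently $\ln P^\pm$ changes by at most $6\Lambda\delta$. The fractions $x_j^\pm=|p_j|e^{\pm y_j}/P^\pm$ change by at most $11\Lambda\delta$ in summed absolute value, for each sign. Since
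\[
F'=2+\sum_j(x_j^+-x_j^-)\,\partial_sy_j,\qquad |\partial_sy_j|,\ |\partial_s^2y_j|\le B\tau,
\]
we obtain
\[
|F-F_\delta|\le12\Lambda\delta,\qquad|F'-F'_\delta|\le24\Lambda^2\delta,\qquad|F''|\le2\Lambda^2 .
\]

Solve $F_\delta(s_\delta)=\ln W^2$ to accuracy $\delta$ in $s_\delta$. At fixed coupling this is a single rescaling, and otherwise we use bisection. Then $|s-s_\delta|\le7\Lambda\delta$ and $|F'(s)-F_\delta'(s_\delta)|\le38\Lambda^3\delta$. Let $A_\delta$ be Eq.~(\ref{acc}) evaluated with $s_\delta$, $F'_\delta(s_\delta)$ and the exact $X$ and $T$. By Eqs.~(\ref{hb}) and (\ref{env}), the shift in the impact factors changes $A$ by at most $72\Lambda\delta$. The shift in $2/F'$ changes it by at most $19\Lambda^3\delta$. Thus
\begin{equation}
|A-A_\delta|\le100\,\Lambda^3\delta .
\label{err}
\end{equation}

Draw the uniform number once. If it differs from $A_\delta$ by more than this bound, the decision is known. If not, increase $d$ by $2\ln2$, which halves $\delta$, and try again. Given the entire ladder, a round is inconclusive with probability at most $400\Lambda^3\delta$. The procedure therefore stops, and its decision is the one the infinite ladder would give. An accepted event is refined by increasing $d$ further. This completes the proof of (i).

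\section{Efficiency at High Energy}

At depth $d$ there are $O(1+\tau+\tau d)$ gluons on average. Their positions are uniform, so they can be sorted in linear mean time. The first admissible depth has mean $O(\ln(2+\tau))$, and later rounds have geometrically decreasing probabilities. After averaging over $\tau$, a trial costs $O(Y\ln Y)$ at fixed coupling. With running coupling the bisection starts from an interval of length $|F_\delta(s_0)-\ln W^2|$ about any $s_0$, and the cost stays polynomial.

Trials are independent, so the mean cost per event is the mean cost per trial times $\sigma_{\max}/\sigma$. Since $Z=O(Y^{\kappa-1/2})$, statement (iii) follows if
\begin{equation}
\sigma\ge c\,e^{\lambda Y}Y^{-1/2}\quad\hbox{(fixed coupling)},\qquad
\sigma\ge e^{\lambda Y}Y^{-C}\quad\hbox{(running coupling)}.
\label{low}
\end{equation}
We prove these bounds by restricting the positive integral (\ref{tilt}). All probabilities below refer to $\tilde P_\tau$.

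\subsection{Fixed Coupling}

Restrict both shapes to a compact set of positive measure on which $0<z<1$, ${\rm Im}\,w\ne0$ and $m\ne M$. There $|\delta n_3|\ge c\min(x^2,x^{-2})$. Taking $q$ real shows that $|\delta n_\perp|\ge x|{\rm Im}\,w||\delta n_3|$. Hence $\phi\ge c\,e^{-7|r|}$ for both polarizations.

The energy taken by the gluons is controlled by
\[
S_a=\sum_i|k_i/q_a|\,e^{-u_i/\ab_0},\qquad S_b=\sum_i|k_i/q_b|\,e^{-(\tau-u_i)/\ab_0}.
\]
These have the same distribution, by reversal of the ladder. For $|X|\le1$, Eq.~(\ref{rap}) gives $P^-\le C|q_a|(1+S_a)$ and $P^+\le C|q_b|e^\Delta(1+S_b)$. Since also $P^-\ge|q_a|$ and $P^+\ge|q_b|e^\Delta$,
\begin{equation}
0\le F-(2s+X+\Delta)\le C+\ln\big[(1+S_a)(1+S_b)\big].
\label{Fb}
\end{equation}

For $0<\eta<1$ the integral $\int|1-e^{t+i\theta}|^\eta d\tilde\nu$ is finite. For small $\eta$, the symmetry of $\tilde\nu$ gives
\[
\big\langle|q(u)/q_a|^\eta\big\rangle=\exp\Big[u\int(\cosh\eta t-1)\,d\tilde\nu\Big]\le e^{C\eta^2u}.
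\]
Let $S_a(v)$ be the part of $S_a$ with $u_i>v$. The $\eta$th power of a sum is at most the sum of the $\eta$th powers. So, for a fixed small $\eta$,
\begin{equation}
\langle S_a(v)^\eta\rangle\le C\int_v^\infty du\;e^{(C\eta^2-\eta/\ab_0)u}\le C\,e^{-\eta v/2\ab_0}.
\label{mom}
\end{equation}

Let $U$ and $D$ be the total sizes of the upward and downward steps, so that $X=U-D$ and $T=U+D$. They are independent and identically distributed, with mean $\bar t\tau$ for some constant $\bar t$ and variance proportional to $\tau$. Because of their gamma parts, their densities are at most $C/\sqrt\tau$ for large $\tau$, and the local central limit theorem for densities applies \cite{feller}. For integer $j$, let $E_j$ be the event that both $U$ and $D$ lie in $[j,j+1)$. Then
\[
{\rm Prob}(E_j)\ge c/\tau\qquad\hbox{for }|j-\bar t\tau|\le\sqrt\tau .
\]

Split $S_a$ at $u=\tau/2$. The first part is independent of the second half of the ladder. Whatever the first half does, the second half produces $E_j$ with probability at most $C/\tau$. Markov's inequality and Eq.~(\ref{mom}) then give, for $L\ge1$,
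\[
{\rm Prob}(E_j,\ S_a>2L)\le CL^{-\eta}/\tau+Ce^{-c\tau}.
\]
The same holds for $S_b$. For a large constant $L$, the event $E_j$ with $S_a,S_b\le2L$ therefore still has probability at least $c/\tau$.

Finally, keep the pairs $(\tau,j)$ that satisfy
\begin{equation}
|j-\bar t\tau|\le\sqrt\tau,\qquad|\tau/\ab_0+2\kappa j-Y|\le1 .
\label{adm}
\end{equation}
For these $\tau$ is of order $Y$. For either $\kappa$ there are at least $c\sqrt Y$ values of $j$, each with a $\tau$ interval of fixed length. On the selected events $|X|\le1$ and $\Delta=\Delta_0=Y+O(1)$. By Eq.~(\ref{Fb}), $r_a$ and $r_b$ are bounded, so $\phi_a\phi_b\ge c$. The $E_j$ are disjoint, and Eq.~(\ref{tilt}) gives $\sigma\ge c\,e^{\lambda Y}\sqrt Y/Y$. This is the first bound in Eq.~(\ref{low}).

For $\kappa=0$ the resulting cost is optimal up to its logarithm. By Eq.~(\ref{env}), the region $\tau<\ab_0Y/2$ contributes an exponentially small fraction of $\sigma$. Elsewhere the number of gluons with $|t|>1$ is Poissonian under $\tilde P_\tau$, with mean at least $cY$. Events with fewer than half this number are again an exponentially small fraction. Merely listing the hard gluons thus takes $cY$ operations.

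\subsection{Running Coupling}

Here we select ladders that stay in the frozen region. Divide $[0,\tau]$ into $\lceil\tau\rceil$ equal blocks. Cyclic permutations of the blocks preserve both $\tilde P_\tau$ and $E_j$. On $E_j$, consider the permutation that begins with the block whose initial $|q|$ is largest. It has $\ln|q/q_a|\le\max(X,0)\le1$ at every block boundary. This property therefore holds, together with $E_j$, with probability at least $c/\tau^2$.

Let $\tau$ be of order $Y$. The upward steps in one block have a finite exponential moment of order $1/2$. The probability that they exceed $L\ln Y-1$ in some block is thus at most $CY^{1-L/2}$. By Eq.~(\ref{mom}), the probability that $S_a$ or $S_b$ exceeds $Y^L$ is at most $CY^{-\eta L}$. For a large constant $L$ both are negligible against $\tau^{-2}$. So with probability at least $c/Y^2$ we have
\[
E_j,\qquad\max_u|q(u)|\le Y^L|q_a|,\qquad S_a,S_b\le Y^L .
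\]

Now impose Eq.~(\ref{adm}) with $Y$ replaced by $Y+(2L+1)\ln Y$. The first inequality in Eq.~(\ref{Fb}), with $\Delta\ge\Delta_0$, gives $\max|q|\le C(Q_aQ_b/Y)^{1/2}$. This is below $Q_0$ for large $Y$, so $\Delta=\Delta_0$ and $F'=2$. The second inequality then gives $|r_a|,|r_b|=O(\ln Y)$, so $\phi_a\phi_b\ge Y^{-C}$. Since $\Delta_0\ge Y$, Eq.~(\ref{tilt}) yields the second bound in Eq.~(\ref{low}). This completes the proof of (iii).

\section{Remarks on NLL Corrections}

The generator is exact for the cross section (\ref{sigma}), which is itself an approximation to QCD. It includes energy--momentum conservation, the running coupling and the collinear double logarithms. It omits the remaining NLL terms of the kernel and the corrections to the impact factors, which inclusive calculations do contain \cite{nll}.

The truncated NLL kernel cannot simply be inserted. In the symmetric scheme its angle-averaged evolution has no probability law at any positive coupling \cite{pms}. An extension would have to start from a positive resummed kernel, and we have not attempted one.

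\section{Conclusions}

The BFKL ladder in $\gg$ scattering can be generated exactly, with unit weights and conserved four-momentum. The resolution scale is no longer a parameter of the prediction: each event comes with a guaranteed bound on its unlisted radiation, and that bound can be lowered afterwards. At fixed coupling the leading-logarithmic generator is within a logarithm of the least possible cost, and the kinematic constraint and running coupling keep the cost polynomial. We have not optimized the constants or the exponent for running coupling. The practical speed at collider energies remains to be measured in an implementation.

\end{document}
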